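# The cyclic cutwidth of the hypercube: a proof of the Chavez–Trapp conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Chavez and Trapp that the cyclic cutwidth of the $n$-cube is $\lfloor 5\cdot 2^{n-2}/3\rfloor$. More generally, we find the minimum congestion of the $n$-cube in every product of paths and cycles with $2^n$ vertices. The main step is a sharp isoperimetric inequality: for a balanced Boolean function, the total influence plus the largest absolute degree-one Fourier coefficient is at least $2$. No computer calculation is used.

## 1. Introduction

Let $Q_n$ be the cube graph on $\{-1,1\}^n$, and let $H$ be a connected graph with $2^n$ vertices. An *embedding* of $Q_n$ in $H$ consists of a bijection between the vertex sets and, for each edge of $Q_n$, a path in $H$ joining the images of its ends. The *load* of an edge of $H$ is the number of these paths that use it. The *congestion* $\operatorname{con}(Q_n,H)$ is the minimum, over all embeddings, of the largest load. When $H$ is the cycle $C_{2^n}$, it is called the *cyclic cutwidth* $\operatorname{ccw}(Q_n)$.

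Chavez and Trapp conjectured that the reflected Gray code is optimal, that is,
$$\operatorname{ccw}(Q_n)=\lfloor 5\cdot2^{n-2}/3\rfloor\qquad(n\ge2).$$
See the 2003 account [3] for the statement and its history.

### Previous results

Write $\partial S$ for the edge boundary of $S\subseteq Q_n$. A *half-cube* is a set $\{x:x_i=\varepsilon\}$. Following Guu [5], the *type* $\tau(S)$ is the minimum of $|S\cap K|$ over all half-cubes $K$.

* Bezrukov, Chavez, Harper, Röttger and Schroeder [1] determined the congestion when $H$ is a path or a product of paths.
* The conjecture is reported in [3] as verified for $n\le6$, through work of James, Aschenbrenner and Castillo.
* Guu [5], with gaps filled by Liu and Tang [8], showed that the Gray code minimizes the *sum* of the loads on a cycle. Tang [10] extended this to products of paths and cycles. This wirelength statement is also sometimes called the Chavez–Trapp conjecture. Its main step, proved with computer assistance, is that $|S|=2^{n-1}$ and $\tau(S)\ge2^{n-3}$ imply $|\partial S|\ge\frac34 2^n$.
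* Averaging the loads gives $\operatorname{ccw}(Q_n)\ge\frac38 2^n$ for $n\ge 3$ (see [3, §5.1]). To my knowledge this is the best previous general lower bound. The conjectured constant is $\frac5{12}$.
* Erbele, Chavez and Trapp [3] proved the conjectured bound for embeddings in which some half of the cycle has type at most about $2^{n-1}/3$. For the remaining embeddings they proposed raising Guu's constant from $\frac34$ to $\frac56$, and left this open [3, §5.2].

### New results

For paths and cycles, indexed by their number of vertices, put
$$w(P_{2^k})=\lfloor 2^{k+1}/3\rfloor\quad(k\ge1),\qquad w(C_{2^k})=\lfloor5\cdot2^{k-2}/3\rfloor\quad(k\ge2).$$

**Theorem 1.** *For every $n\ge2$,*
$$\operatorname{ccw}(Q_n)=\lfloor 5\cdot2^{n-2}/3\rfloor .$$
*More generally, if $H=H_1\square\cdots\square H_r$ is a Cartesian product of paths and cycles with $2^n$ vertices in total, then $\operatorname{con}(Q_n,H)=\max_j w(H_j)$.*

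**Theorem 2.** *If $S\subseteq Q_n$ and $|S|=2^{n-1}$, then*
$$|\partial S|\ge 2^{n-1}+2\tau(S).$$
*Equivalently, some half-cube $K$ satisfies $|S\triangle K|\le|\partial S|-2^{n-1}$.*

Theorem 2 contains the $\frac34$ bound of [5, 8]. For $\tau(S)\ge2^{n-1}/3$ it gives the constant $\frac56$ sought in [3].

Ellis, Keller and Lifshitz [2] proved that a set whose boundary exceeds the minimum for its size by $\ell$ differs from an extremal set in at most $C\ell$ vertices. They conjectured that $C=2$ works for all sizes. Theorem 2 shows that for size $2^{n-1}$ the optimal constant is $1$. We make no claim about other sizes.

Equality holds in Theorem 2 for half-cubes, for the majority of three bits, and for the parity of two bits. It also holds for the subset of $\{0,1\}^5$ defined by
$$z_1z_2\vee z_3z_4\vee z_5(z_1z_4\vee z_2z_3),$$
which has $16$ vertices, type $5$ and boundary $26$.

### Method

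Hwang, Janson and Tsai [7] found exact minima of the periodic function that counts binomial coefficients not divisible by a prime. They turn a digit recurrence into a self-similar function and apply a *magnifying map* at a candidate extremum with eventually periodic digits. An inequality checked away from that point then propagates to all scales.

We apply this idea to the isoperimetric profile of the cube, at its maximum point $1/3=(0.0101\ldots)_2$. It gives a two-sided linear lower bound, Lemma 3. The two slopes of this bound produce the exact integer parts in Theorem 1. Rescaled copies of the bound reduce the fractal estimates in Theorem 2 to a few linear ones.

The further ingredient is a treatment of sets far from every half-cube. We split such a set at most twice, each time along its most correlated coordinate, and combine the linear bounds with a Fourier estimate for the pieces.

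## 2. The isoperimetric profile

Let $\|x\|$ be the distance from $x$ to the nearest integer, and let
$$T(x)=\sum_{j\ge0}2^{-j}\|2^jx\|$$
be the Takagi function. Like $\|\cdot\|$, it is even, $1$-periodic and subadditive. It satisfies
$$T(x)=\|x\|+\tfrac12T(2x)=\min\{2\|x\|,\tfrac12\}+\tfrac14T(4x).\tag{1}$$
In particular $0\le T\le\frac23$ and $T(\frac13)=\frac23$.

The *reflected Gray order* of $Q_n$ first lists the vertices with $x_1=1$, in the Gray order of $Q_{n-1}$. It then lists those with $x_1=-1$, in the reverse order.

Let $B_n(j)$ be the size of the boundary of the first $j$ vertices in either the Gray order or the lexicographic order. Each order is reversed by an automorphism of $Q_n$, so $B_n(j)=B_n(2^n-j)$. Also $B_n(j)=j+B_{n-1}(j)$ for $j\le2^{n-1}$. By (1) and induction, both orders give the known formula
$$B_n(j)=2^nT(j/2^n).\tag{2}$$

The edge-isoperimetric theorem [6] says that lexicographic initial segments minimize the edge boundary among sets of a given size. Thus
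$$|\partial S|\ge2^nT(|S|/2^n)\qquad(S\subseteq Q_n).\tag{3}$$
Apart from elementary Fourier analysis, this is the only external result we use.

**Lemma 3.** *For $0\le x\le1$ we have $T(x)\ge\min\{2x,1-x\}$.*

*Proof.* Put $\kappa(x)=\min\{2x,1-x\}$ and $\Delta=T-\kappa$. The map $M(x)=4x-1$ sends $[\frac14,\frac12]$ onto $[0,1]$ and multiplies distances from $\frac13$ by $4$. On $[\frac14,\frac12]$,
$$T(x)=\tfrac12+\tfrac14T(Mx),\qquad\kappa(x)=\tfrac12+\tfrac14\kappa(Mx).$$
Hence $\Delta(x)=\frac14\Delta(Mx)$ there.

We have $\Delta(\frac13)=0$, and every other point eventually leaves $[\frac14,\frac12]$ under iteration of $M$. It therefore suffices to check $\Delta\ge0$ outside this interval. By (1), $T(x)\ge2x$ on $[0,\frac14]$ and $T(x)\ge1-x$ on $[\frac12,1]$. ∎

**Lemma 4.**

* **(a)** $T(x)\ge\min\{x,2-2x\}$ on $[0,1]$.
* **(b)** $T(x)\ge\frac12$ on $[\frac16,\frac56]$, and $T(x)\ge3-3x$ on $[\frac56,1]$.
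* **(c)** $T(x)\ge\frac58$ on $[\frac{13}{24},\frac{17}{24}]$.
* **(d)** If $\frac14\le x\le y\le\frac34$ and $y-x=2v$, then $T(x)+T(y)\ge1+\min\{2v,\frac12-4v\}$.
* **(e)** For $0<\delta\le1$, we have $T\ge\frac23(1-\delta)$ on the interval $J_\delta=[\frac{1-\delta}3,\frac{1+2\delta}3]$, which has length $\delta$.

*Proof.* Part (a) is Lemma 3 applied to $1-x$. Part (e) is immediate from Lemma 3.

For $0\le x\le\frac12$, Lemma 3 gives $T(x)=x+\frac12T(2x)\ge\min\{3x,\frac12\}$. Part (b) follows by symmetry.

For (c), write $T(x)=\frac12+\frac14T(4x-2)$ and apply (b).

For (d), equation (1), evenness and subadditivity give
$$T(x)+T(y)=1+\tfrac14\bigl(T(4x)+T(4y)\bigr)\ge1+\tfrac14T(8v).$$
Finally, $T(8v)\ge\min\{8v,2-16v\}$. This is (a) when $8v\le1$, and the right side is negative otherwise. ∎

## 3. Two estimates for Boolean functions

We use the standard notation of [9]. A *Boolean function* is a map $f:\{-1,1\}^n\to\{-1,1\}$. Expectations are uniform, and $\hat f(A)=\mathbb E[f\prod_{i\in A}x_i]$. Put
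$$D_if(x)=\tfrac12\bigl(f(x^{i\to1})-f(x^{i\to-1})\bigr),\qquad s_i=\mathbb E|D_if|,\qquad a_i=|\hat f(\{i\})|.$$
The function $D_if$ takes values in $\{0,\pm1\}$. Its mean is $\hat f(\{i\})$, so $a_i\le s_i$. For $j\ne i$, its Fourier coefficient at $\{j\}$ is $\hat f(\{i,j\})$.

Define
$$m(f)=|\mathbb Ef|,\qquad a(f)=\max_ia_i,\qquad I(f)=\sum_is_i=\sum_A|A|\hat f(A)^2,$$
with $a(f)=0$ if $n=0$. Call $f$ *balanced* if $m(f)=0$.

If $S=f^{-1}(1)$, then $|\partial S|=2^{n-1}I(f)$. If $f$ is balanced, then also $\tau(S)=2^{n-2}(1-a(f))$, and the nearest half-cube differs from $S$ in $2\tau(S)$ vertices. Theorem 2 is therefore equivalent to
$$I(f)+a(f)\ge2\qquad\text{for every balanced Boolean }f.\tag{4}$$

For any Boolean $f$, with $m=m(f)$, equations (3) and (1) give
$$I(f)\ge2T\bigl(\tfrac{1-m}2\bigr)=1-m+T(m).\tag{5}$$

The next lemma restates elementary splitting estimates used in [5, 8].

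**Lemma 5.** *Let $f_+$ and $f_-$ be the restrictions of $f$ to $x_i=1$ and $x_i=-1$, and let $m=m(f)$. Then*
$$I(f)=s_i+\tfrac12\bigl(I(f_+)+I(f_-)\bigr),\qquad a(f_\pm)\le a(f)+s_i.$$
*The numbers $m(f_\pm)$ are $a_i+m$ and $|a_i-m|$ in some order. In particular $a_i+m\le1$. If $a_i\ge m$, then*
$$I(f)\ge1+\tfrac12\bigl(T(a_i+m)+T(a_i-m)\bigr).\tag{6}$$

*Proof.* The first identity follows by counting boundary edges. The means of the restrictions are $\mathbb Ef\pm\hat f(\{i\})$. Their degree-one coefficients are $\hat f(\{j\})\pm\hat f(\{i,j\})$, and $|\hat f(\{i,j\})|\le\mathbb E|D_if|=s_i$. For (6), apply (5) to both restrictions and use $s_i\ge a_i$. ∎

**Lemma 6.** *Every Boolean $f$, with $m=m(f)$, satisfies*
$$3(1-m^2)\le\tfrac32I(f)+2\sum_ia_i\bigl(a_i-\tfrac18\bigr).\tag{7}$$
*Consequently, if $\beta\ge\max\{a(f),\frac18\}$, then*
$$I(f)\ge\frac{12(1-m^2)}{5+8\beta}.\tag{8}$$

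*Proof.* Let $W_k=\sum_{|A|=k}\hat f(A)^2$. Since $\sum_{k\ge1}W_k=1-m^2$ and $\sum_k kW_k=I(f)$,
$$3(1-m^2)\le I(f)+2W_1+W_2.\tag{9}$$

We bound $W_2$ by a signed version of a known degree-one estimate for sets (compare [4]). Fix $i$ and let $D=\pm D_if$, with the sign chosen so that $\mathbb ED=a_i$. Then $\mathbb P(D=-1)=(s_i-a_i)/2$. The product $D(x)D(-x)$ can be negative only when one factor equals $-1$. Hence
$$\mathbb E[D(x)D(-x)]\ge-(s_i-a_i).$$
The odd part of $D$ has the same degree-one coefficients as $D$. Bessel's inequality gives
$$\sum_{j\ne i}\hat f(\{i,j\})^2\le\mathbb E\Bigl(\frac{D(x)-D(-x)}2\Bigr)^2=\frac{s_i-\mathbb E[D(x)D(-x)]}2\le s_i-\frac{a_i}2.$$
Summing over $i$ yields $2W_2\le I(f)-\frac12\sum_ia_i$. Substituting this and $W_1=\sum_ia_i^2$ into (9) proves (7).

For (8), note that the last term of (7) is at most $(2\beta-\frac14)\sum_ia_i\le(2\beta-\frac14)I(f)$. ∎

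## 4. Proof of Theorem 2

The difficult range of (4) is $\frac7{32}<a(f)<\frac13$. We handle it through an inequality for unbalanced functions.

**Proposition 7.** *Let $h$ be Boolean, with $m=m(h)\in[\frac7{32},\frac13]$ and $b=a(h)$. Then*
$$I(h)\ge2-\max\{2m,b\}.$$

*Proof.* If $b\le(1+6m)/8$, then (8) with $\beta=(1+6m)/8$ gives $I(h)\ge2-2m$. So assume $b>(1+6m)/8$, and put
$$u=b+m,\qquad v=b-m.$$
Then $v>0$ and $1\ge u>(1+14m)/8>\frac12$. By (6),
$$I(h)\ge1+\tfrac12\bigl(T(u)+T(v)\bigr).\tag{10}$$

**Case 1: $u\ge\frac23$.** Lemma 4(a) gives $T(u)\ge2-2u$. Since $1-v\ge u-v=2m$, Lemma 3 gives $T(v)\ge2\min\{v,m\}$. By (10),
$$I(h)\ge2-u+\min\{v,m\}=2-\max\{2m,b\}.$$

**Case 2: $u<\frac23$ and $v\ge\frac16$.** Here $u=2m+v\ge\frac{29}{48}>\frac{13}{24}$. Lemma 4(b),(c) gives $T(v)\ge\frac12$ and $T(u)\ge\frac58$. By (10), $I(h)\ge\frac{25}{16}\ge2-2m$.

**Case 3: $u<\frac23$ and $v<\frac16$.** Split $h$ along a coordinate $i$ with $|\hat h(\{i\})|=b$, and let $s=\mathbb E|D_ih|\ge b$.

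One restriction has absolute mean $u$. By (5) and Lemma 4(a), its total influence is at least $1-u+T(u)\ge1$. Call the other restriction $g$. It has $m(g)=v$ and $c:=a(g)\le b+s$.

By Lemma 5, $I(h)\ge s+\frac12(1+I(g))$. To obtain $I(h)\ge2-2m$, it therefore suffices to prove
$$X:=I(g)+2s\ \ge\ 3-4m.\tag{11}$$
Note that $3-4m\le\frac{17}8$. From $s\ge b$ and $c\le b+s$ we have
$$2s\ge2m+2v,\qquad2s\ge c,\qquad2s\ge2c-2b.\tag{12}$$

Put $x=c-v$ and $y=c+v$. Lemma 5 gives $y\le1$. If $x\ge0$, then (6) gives
$$I(g)\ge1+\tfrac12\bigl(T(x)+T(y)\bigr).\tag{13}$$
The following five subcases cover all possibilities.

*(i) $x\le\frac14$.* Apply (8) to $g$ with $\beta=v+\frac14$:
$$I(g)\ge\frac{12(1-v^2)}{7+8v}\ge\frac{12}7-2v.$$
The second inequality holds because $(\frac{12}7-2v)(7+8v)=12-\frac27v-16v^2$. By (12),
$$X\ge\tfrac{12}7+2m\ge\tfrac{241}{112}>\tfrac{17}8.$$

*(ii) $x>\frac14$ and $y\le\frac34$.* By (13) and Lemma 4(d), $I(g)\ge\frac32+\min\{v,\frac14-2v\}$. Hence
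$$X\ge\min\{\tfrac32+2m+3v,\ \tfrac74+2m\}.$$
The first entry equals $\frac32+3u-4m$, which exceeds $3-4m$ because $u>\frac12$. The second is at least $\frac{35}{16}>\frac{17}8$.

*(iii) $x>\frac14$ and $\frac34<y\le\frac56$.* By (13) and Lemma 4(b), $I(g)\ge\frac32$. By (12),
$$6s\ge(2m+2v)+2c=2m+2y>\tfrac{31}{16}.$$
Hence $X>\frac32+\frac{31}{48}=\frac{103}{48}>\frac{17}8$.

*(iv) $\frac14<x\le\frac23$ and $y>\frac56$.* Lemma 4(a),(b) gives $T(x)\ge x$ and $T(y)\ge3-3y$. By (13), $I(g)\ge\frac52-c-2v$. Since $2s\ge c$,
$$X\ge\tfrac52-2v>\tfrac{13}6>\tfrac{17}8.$$

*(v) $x>\frac23$ and $y>\frac56$.* By (13) and Lemma 4(a), $I(g)\ge3-x-y=3-2c$. Since $2s\ge2c-2b$ and $v<\frac16<m$,
$$X\ge3-2b=3-2m-2v>3-4m.$$

This proves (11) and the proposition. ∎

**Proof of Theorem 2.** We prove (4). Let $f$ be balanced and put $a=a(f)$.

*Suppose $a\ge\frac13$.* By (6) and Lemma 3, $I(f)\ge1+T(a)\ge2-a$.

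*Suppose $\frac7{32}<a<\frac13$.* Split $f$ along a coordinate with $a_i=a$, and put $s=s_i\ge a$. By Lemma 5, $m(f_\pm)=a$ and $a(f_\pm)\le a+s$. Proposition 7 gives
$$I(f_\pm)\ge2-\max\{2a,a+s\}=2-a-s.$$
Therefore $I(f)\ge s+(2-a-s)=2-a$.

*Suppose $a\le\frac7{32}$.* Assume for a contradiction that $I(f)<2-a$. Let
$$R=\{i:a_i>\tfrac18\},\qquad\sigma=\sum_{i\in R}\bigl(a_i-\tfrac18\bigr).$$
If $|R|\le8$, then $\sigma\le8\cdot\frac3{32}=\frac34$. If $|R|\ge9$, then $a>\frac18$ and
$$\sigma\le I(f)-\tfrac98<\tfrac78-a<\tfrac34.$$
In both cases (7) gives
$$3\le\tfrac32I(f)+2a\sigma\le\tfrac32\bigl(I(f)+a\bigr)<3,$$
a contradiction. ∎

## 5. Proof of Theorem 1

We first show that a balanced set cannot be moved to its complement in small steps, through balanced sets, without acquiring a large boundary. The intermediate-value step below is the rotating-diameter argument of [3]. Theorem 2 supplies the case that was missing there.

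**Proposition 8.** *Let $0<\delta\le1$. Let $f_0,\dots,f_N$ be balanced Boolean functions with $f_N=-f_0$ and $\mathbb E|f_{t+1}-f_t|\le\delta$ for all $t<N$. Then*
$$\max_tI(f_t)\ge\frac{5-2\delta}3.$$

*Proof.* If $a(f_0)\le\frac13$, then $I(f_0)\ge\frac53$ by (4).

Otherwise, choose a coordinate $i$ and a sign $\varepsilon$ such that $y_t=\varepsilon\hat f_t(\{i\})$ satisfies $y_0>\frac13$. Then $y_N<0$ and $|y_{t+1}-y_t|\le\delta$. Let $t$ be the last index with $y_t\ge(1-\delta)/3$. Then $t<N$, and so $y_t\in J_\delta$. By (6) and Lemma 4(e),
$$I(f_t)\ge1+T(y_t)\ge1+\tfrac23(1-\delta).\qquad∎$$

### Lower bound for a cycle factor

Let $H=C_L\square G$, where $L=4q$ is a power of two and $G$ has $2^n/L$ vertices. The graph $G$ may be a single vertex. Fix any embedding of $Q_n$ in $H$.

For $t\in\mathbb Z/L\mathbb Z$, let $V_t$ be the set of cube vertices mapped to $\{t\}\times G$. Put
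$$S_t=V_t\cup V_{t+1}\cup\dots\cup V_{t+L/2-1}.$$
Let $f_t$ equal $1$ on $S_t$ and $-1$ elsewhere. Each $f_t$ is balanced, $f_{L/2}=-f_0$, and $\mathbb E|f_{t+1}-f_t|=4/L=1/q$. By Proposition 8, some $t$ satisfies
$$|\partial S_t|\ge2^{n-1}\,\frac{5q-2}{3q}.$$

Exactly $2\cdot2^n/L=2^{n-1}/q$ edges of $H$ leave the image of $S_t$. The path of every edge in $\partial S_t$ uses at least one of them. So one of them has load at least $(5q-2)/3$. Loads are integers, and therefore
$$\operatorname{con}(Q_n,H)\ge\lceil(5q-2)/3\rceil=\lfloor5q/3\rfloor=w(C_L).$$

### Lower bound for a path factor

For grids this is due to [1]; we include the short argument. Let $H=P_L\square G$ with $L\ge2$. The interval $J_{1/L}\subset(0,1)$ contains a point $j/L$ with $j$ an integer. By (3) and Lemma 4(e), the set mapped to the first $j$ layers has boundary at least $2^n\cdot\frac23(1-1/L)$. Only $2^n/L$ edges of $H$ leave these layers. Hence
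$$\operatorname{con}(Q_n,H)\ge\lceil(2L-2)/3\rceil=\lfloor2L/3\rfloor=w(P_L).$$

Applying these two bounds to each factor gives $\operatorname{con}(Q_n,H)\ge\max_jw(H_j)$.

### Upper bound

The constructions for a single path or cycle are known, and we recall them for completeness. Let $L=2^k$.

Place $Q_k$ on $P_L$ in Gray order. By (2) and $T\le\frac23$, every load is at most $\lfloor2L/3\rfloor$.

Now place $Q_k$ on $C_L$ in Gray order, where $L=4q$. The cycle consists of four blocks of $q$ vertices, on which $(x_1,x_2)$ equals $(1,1)$, $(1,-1)$, $(-1,-1)$ and $(-1,1)$. Each block is a copy of $Q_{k-2}$, in Gray order or its reverse. All remaining edges form perfect matchings between cyclically consecutive blocks.

Route each edge inside a block within that block. Route each matching edge across the common border of its two blocks. A cycle edge between two blocks then has load $q$.

Consider the cycle edge following the $j$th vertex of a block, where $0<j<q$. It carries $j$ edges to the next block and $q-j$ edges to the previous block. By (2), it also carries $qT(j/q)$ edges internal to the block. Its load is thus
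$$q\bigl(1+T(j/q)\bigr)\le5q/3.$$
So every load is at most $w(C_L)$.

Finally, let $H=H_1\square\cdots\square H_r$ with $|V(H_j)|=2^{k_j}$. Write $Q_n=Q_{k_1}\square\cdots\square Q_{k_r}$ and take the product of the embeddings above. Each edge of $H$ lies in exactly one axis-parallel copy of some $H_j$. That copy carries exactly one embedded copy of $Q_{k_j}$. Hence every load is at most $\max_jw(H_j)$, which proves Theorem 1. ∎

The lower bound allows arbitrary routes, while the construction uses only shortest paths. Theorem 1 therefore also holds if routes are required to be shortest paths.
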